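\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\uO}{\underline{\mathcal{O}}}
\newcommand{\uW}{\underline{W_n\mathcal{O}}}
\newcommand{\uOm}{\underline{\Omega}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eh}{\mathrm{eh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
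\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[$F$-injective and Du Bois singularities]{$F$-injective and Du Bois singularities in a fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varieties of dense $F$-injective type in characteristic zero are Du Bois by a theorem of Schwede. We decide whether $F$-injectivity implies the Du Bois property in a fixed characteristic $p>0$. It does in dimension at most three, for every $p$ and without normality or Cohen--Macaulay assumptions. In general it does not: we construct normal Cohen--Macaulay counterexamples for every $p$. They have dimension four when $p\leq 3$ and dimension $O(\log\log p)$ in general.
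\end{abstract}

\maketitle

\section{Introduction}

Du Bois singularities are those whose structure sheaf can be recovered from smooth varieties by descent. Over the complex numbers they include log canonical singularities, which makes them important in moduli theory \cite{KK10}. The definition makes sense over any perfect field.

\begin{defn}[cf.~{\cite[Definition 7.19]{Hub16}, \cite{KW24}}]\label{def:DB}
Let $X$ be a separated scheme of finite type over a perfect field. We write $\uO_X$ for the derived pushforward to $X_{\mathrm{Zar}}$ of the sheafification of $\sO$ in the $\eh$-topology, the topology generated by \'etale coverings and abstract blow-ups. We call $X$ \textit{Du Bois} if $\sO_X\to\uO_X$ is a quasi-isomorphism.
\end{defn}

Schwede \cite{Sch09} proved that a variety in characteristic zero is Du Bois if a dense set of its reductions is $F$-injective. The converse is equivalent to the weak ordinarity conjecture \cite{BST17}.

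In a fixed characteristic $p>0$, both notions apply to the same variety, and the basic question is whether Schwede's implication still holds:
\begin{center}
\textit{Is every $F$-injective variety Du Bois?}
\end{center}
Connections between descent of this kind and $F$-singularities were proposed by Huber--Kelly \cite{HK18}. Kawakami--Witaszek \cite[Proposition 3.6]{KW24} showed that an isolated $F$-injective singularity is \textit{pseudo-Du Bois} along a given log resolution, which is an injectivity condition on local cohomology. In characteristic zero this condition implies the Du Bois property, but the proof needs Grauert--Riemenschneider vanishing. That vanishing fails in characteristic $p$, even for $F$-pure threefolds when $p=2$ (see \cite{Kaw26}).

In this paper, we show that the answer is affirmative up to dimension three and negative in general.

\subsection{Varieties of dimension at most three}
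Our varieties are reduced and equidimensional, but they may be reducible.

\begin{theo}\label{thm:A}
Let $X$ be an $F$-injective variety of dimension at most three over a perfect field of characteristic $p>0$. Then $X$ is Du Bois.
\end{theo}

For example, let $x\in X$ be an isolated $F$-injective threefold singularity, and let $\pi\colon Y\to X$ be a resolution which is an isomorphism outside $x$ and for which $E=\pi^{-1}(x)_{\mathrm{red}}$ is a simple normal crossing divisor. Then Theorem \ref{thm:A} says that $R^i\pi_*\sO_Y(-E)=0$ for all $i>0$.

The closest earlier result is due to Kawakami \cite{Kaw26}. Following the method of Baudin--Kawakami--R\"osler \cite{BKR25}, he proved that $R^{d-1}\pi_*\sO_Y(-E)=0$ for normal $d$-folds of log canonical type. That proof uses the discrepancies of a log canonical boundary, and an $F$-injective variety need not have such a boundary.

We use one-forms and Witt vectors instead. If $\sH^2(\uO_X)$ were non-zero, then the cokernel of Frobenius on its analogue for $W_n\sO$ would have length growing linearly in $n$. We bound this length independently of $n$ by comparing it with the local cohomology of the one-forms killed by the $n$-th iterate of the Cartier operator.

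\subsection{Counterexamples in higher dimensions}
Set $d_2=d_3=4$, and set $d_p=6+\lceil\log_2\log_2p\rceil$ for $p\geq 5$.

\begin{theo}\label{thm:B}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $d\geq d_p$ an integer. Then there exists a normal Cohen--Macaulay $F$-injective variety of dimension $d$ over $k$ which is not Du Bois.
\end{theo}

In particular, Theorem \ref{thm:A} does not extend to fourfolds. The examples are hypersurfaces in affine toric varieties. They come from the fact that the curves $y^p=x$ and $x=1$ are tangent at $(1,1)$. Tangencies between an inseparable multisection and the fibers of a ruling are a known source of failures of vanishing theorems (see, e.g., \cite{CT19}).

\begin{rem}\,
\begin{enumerate}
\item Neither theorem is conditional on resolution of singularities. Theorem \ref{thm:A} uses the resolution theorem of Cossart--Piltant, and Theorem \ref{thm:B} uses no resolution.
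\item For $p\geq 5$, we do not decide the question in the dimensions $4\leq d<d_p$, and we have not optimized $d_p$. We also do not decide whether $F$-pure varieties are Du Bois in every dimension.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation and terminology}
We fix a perfect field $k$ of characteristic $p>0$. Schemes are separated and of finite type over $k$, or are localizations of such schemes. A \textit{variety} is a reduced equidimensional scheme. For a point $y\in X$, we write $H^i_y$ for local cohomology on $\Spec\sO_{X,y}$ at the closed point. We call $X$ \textit{$F$-injective} if Frobenius is injective on $H^i_y(\sO_X)$ for all $i$ and $y$. Such a scheme is seminormal by \cite[Theorem 4.7]{Sch09}.

We denote by $F$ the endomorphism $(a_i)\mapsto(a_i^p)$ of $W_n\sO$. It is compatible with the exact sequence
\begin{equation}\label{eq:V}
0\to W_{n-1}\sO\xrightarrow{V}W_n\sO\to\sO\to0.
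\end{equation}
We write $\ell$ for length over $W(k)$. As $k$ is perfect, $\ell$ is additive on exact sequences of Frobenius-semilinear maps. In particular, the kernel and the cokernel of $F$ on a module of finite length have the same length.

\subsection{The eh-topology}
For a bounded complex $\sC$ of presheaves, let $\underline{\sC}_X$ be the derived pushforward of its $\eh$-sheafification to $X_{\mathrm{Zar}}$. We use the following facts.
\begin{enumerate}
\item[(E1)] Let $\pi\colon Y\to X$ be a proper morphism which is an isomorphism outside a closed subscheme $Z\subset X$, and let $E=\pi^{-1}(Z)$. There is an exact triangle
\[
\underline{\sC}_X\to R\pi_*\underline{\sC}_Y\oplus\underline{\sC}_Z\to R\pi_*\underline{\sC}_E\xrightarrow{+1}
\]
(\cite[Proposition 3.2]{Gei06}). In particular, $\underline{\sC}_X$ depends only on $X_{\mathrm{red}}$.
\item[(E2)] If $Y$ is smooth and $\dim Y\leq3$, then $\Omega^j_Y\cong\uOm^j_Y$ for all $j\geq 0$. This is \cite[Theorem 4.7]{Gei06}, whose hypothesis of resolution and principalization holds in dimension at most three by \cite{CP08,CP09}. By \eqref{eq:V}, we also have $W_n\sO_Y\cong\uW_Y$.
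\item[(E3)] $\sH^0(\uO_X)$ is the structure sheaf of the seminormalization of $X$ (\cite{HK18}).
\end{enumerate}
By (E1), (E2), and induction on the dimension and the number of components, a simple normal crossing divisor on a smooth scheme of dimension at most three is Du Bois.

Let $X$ be reduced and affine with $\dim X\leq3$. By \cite{CP08,CP09}, there is a blow-up $\pi\colon Y\to X$ of an ideal with nowhere dense zero set $Z$ such that $Y$ is smooth and $E=\pi^{-1}(Z)_{\mathrm{red}}$ has simple normal crossings. Setting $\sI=\sO_Y(-E)$, we obtain an exact triangle
\begin{equation}\label{eq:triangle}
R\pi_*W_n\sI\to\uW_X\to\uW_Z\xrightarrow{+1}.
\end{equation}
For $i>0$, we put
\[
\sK^i_n(X)\coloneqq\sH^i(\uW_X)\quad\text{and}\quad\sK^i(X)\coloneqq\sK^i_1(X).
\]
The second part of the next lemma is a variant of \cite[Theorem 2.4]{BBE07}.

\begin{lem}\label{lem:basic}
Let $X$ be a scheme of dimension at most three.
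\begin{enumerate}
\item[\textup{(1)}] The complexes $\uO_X$ and $\uOm^1_X$ have coherent cohomology, and $\sK^i_n(X)_y=0$ whenever $i\geq\dim\sO_{X,y}$.
\item[\textup{(2)}] There is an integer $e>0$ such that $F^e=0$ on $\sK^i_n(X)$ for all $i,n>0$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $X$ is reduced and affine, and we argue by induction on $\dim X$. Take $\pi$ as above. Coherence follows from (E1) and (E2). If $y\in Z$, then the fiber of $\pi$ over $y$ has dimension less than $\dim\sO_{X,y}$. Thus the vanishing in (1) follows from \eqref{eq:triangle} and \eqref{eq:V}.

By Serre vanishing, a large power $\sJ\subset\sI$ of the pullback of the blown-up ideal has no higher direct images. Then neither has $W_n\sJ$, which is a successive extension of copies of $\sJ$. Choose $e$ with $\sI^{p^e}\subset\sJ$. Since $F^e(W_n\sI)\subset W_n\sJ$, the map $F^e$ kills $R^i\pi_*W_n\sI$ for all $i,n>0$. Now (2) follows from \eqref{eq:triangle} and the induction hypothesis.
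\end{proof}

\section{Exact one-forms and local cohomology}

\subsection{Exact one-forms in the eh-topology}
Serre's map \cite[\S7]{Ser58}
\[
s\colon W_n\sO\to\Omega^1,\qquad(a_0,\ldots,a_{n-1})\mapsto\sum_ia_i^{p^{n-1-i}-1}da_i
\]
is additive, is functorial, and satisfies $s\circ F=0$. We define complexes of presheaves
\[
\sB_n\coloneqq[W_n\sO\xrightarrow{F}W_n\sO]\quad\text{and}\quad
\sQ_n\coloneqq[W_n\sO\xrightarrow{F}W_n\sO\xrightarrow{s}\Omega^1],
\]
with the last terms in degree zero. They fit into exact triangles
\begin{equation}\label{eq:BQ}
W_n\sO\xrightarrow{F}W_n\sO\to\sB_n\xrightarrow{+1}\quad\text{and}\quad
\sB_n\to\Omega^1\to\sQ_n\xrightarrow{+1}.
\end{equation}
On a smooth scheme $Y$, they are quasi-isomorphic to $B_n\Omega^1_Y$ and $F^n_*\Omega^1_Y/B_n\Omega^1_Y$ respectively, where $B_n\Omega^1_Y$ is the kernel of the $n$-th iterate of the Cartier operator. Both sheaves are locally free $\sO_Y$-modules (\cite[0.2.2 and I.3.11]{Ill79}).

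Let $\sC$ be one of $\sB_n$, $\Omega^1$, and $\sQ_n$, and let $\dim X\leq3$. A section of $\sH^0(\underline{\sC}_X)$ has a \textit{value} at every point $y\in X$. It is obtained by restricting the section to a smooth dense open subset of $\overline{\{y\}}$ and taking the generic stalk. By (E2), it lies in $B_n\Omega^1_{k(y)}$, $\Omega^1_{k(y)}$, or $\Omega^1_{k(y)}/B_n\Omega^1_{k(y)}$ respectively. For $\Omega^1$, the next lemma is contained in \cite{HK18}.

\begin{lem}\label{lem:values}
In this situation, $\underline{\sC}_X$ has no cohomology in negative degrees, and a section of $\sH^0(\underline{\sC}_X)$ is zero if all its values are zero. In particular, $H^0_x(\underline{\sC}_X)=0$ for every closed point $x\in X$.
\end{lem}
\begin{proof}
For smooth $X$, the first two assertions follow from (E2) and local freeness. In general, we may assume that $X$ is reduced and affine, and we take $\pi$ as in \eqref{eq:triangle}. By (E1) and induction on the dimension, $\underline{\sC}_X$ has no negative cohomology and $\sH^0(\underline{\sC}_X)$ injects into $\pi_*\sH^0(\underline{\sC}_Y)\oplus\sH^0(\underline{\sC}_Z)$. This gives the second assertion. The last one follows because $\Omega^1_{k(x)}=0$.
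\end{proof}

\subsection{A uniform bound}
The sheaf $\sH^0(\uOm^1_X)$ can have torsion \cite[Example 3.6]{HKK17}. We need to exclude torsion along curves.

\begin{lem}\label{lem:finite}
Let $X$ be a three-dimensional variety which satisfies $(S_2)$ and is Du Bois outside finitely many closed points. Then $H^1_x(\uOm^1_X)$ has finite length for every closed point $x\in X$.
\end{lem}
\begin{proof}
We have an exact sequence
\[
0\to H^1_x(\sH^0(\uOm^1_X))\to H^1_x(\uOm^1_X)\to H^0_x(\sH^1(\uOm^1_X)).
\]
By Lemma \ref{lem:basic} (1) and Grothendieck's finiteness theorem, it suffices to show that the generic point $y$ of a curve is never an associated point of $\sH^0(\uOm^1_X)$.

Suppose that $\tau\neq0$ is a section near $y$ supported on $\overline{\{y\}}$. Its values at all points other than $y$ vanish. By Lemma \ref{lem:values}, its value at $y$ is non-zero. Since $\Omega^1_{k(y)}$ is one-dimensional, we can multiply $\tau$ by a unit of $R=\sO_{X,y}$ so that this value is exact. Then $\tau$ maps to zero in $\sH^0(\underline{\sQ_1}_X)$ by Lemma \ref{lem:values}. Hence it lies in the subsheaf $\sH^0(\underline{\sB_1}_X)\subset\sH^0(\uOm^1_X)$.

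As $X$ is Du Bois at $y$, the stalk of this subsheaf is $F_*R/R$. This module has positive depth because $R$ has depth two. So it has no non-zero element supported at $y$, a contradiction.
\end{proof}

We now pass from Frobenius on local cohomology to the local cohomology of exact one-forms. For $n=1$ and reflexive forms, this translation is used in \cite[Subsection 3.2]{Kaw22}. The role of large $n$ is parallel to the description of the height of a K3 surface by the groups $H^1(B_n\Omega^1)$ in \cite{vdGK00}.

\begin{prop}\label{prop:bound}
Let $X$ and $x$ be as in Lemma \ref{lem:finite}. Suppose that $F$ is injective on $H^3_x(\sO_X)$. Then $\ell(\sK^2_n(X)_x)$ is bounded independently of $n$.
\end{prop}
\begin{proof}
Let $U$ be the punctured spectrum of $\sO_{X,x}$. Since $U$ is Cohen--Macaulay, $H^2_x(\sO_X)$ has finite length. Since $U$ is Du Bois, so does $H^2_x(\uO_X)$. By \eqref{eq:V}, so does $M_n\coloneqq H^2_x(\uW_X)$.

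By \eqref{eq:BQ}, the kernel of $F$ on $M_n$ is a quotient of $H^1_x(\underline{\sB_n}_X)$. The latter group injects into $H^1_x(\uOm^1_X)$, because $H^0_x(\underline{\sQ_n}_X)=0$ by Lemma \ref{lem:values}. Therefore
\begin{equation}\label{eq:c}
\ell(M_n/FM_n)\leq c\coloneqq\ell(H^1_x(\uOm^1_X)),
\end{equation}
and $c$ is finite by Lemma \ref{lem:finite}.

Next, we show by induction on $n$ that $F$ is injective on $H^3_x(W_n\sO_X)$. Consider the exact sequence
\[
H^2_x(\sO_X)\xrightarrow{\delta}H^3_x(W_{n-1}\sO_X)\to H^3_x(W_n\sO_X)\to H^3_x(\sO_X).
\]
The image of $\delta$ has finite length, and $F$ is injective on it. So $F$ is bijective on it, and hence injective on the cokernel of $\delta$. The claim follows.

We have an $F$-equivariant exact sequence
\[
M_n\to\sK^2_n(X)_x\to H^2(U,W_n\sO_U)=H^3_x(W_n\sO_X).
\]
Take $e$ as in Lemma \ref{lem:basic} (2). The second map is zero, since $F^e$ kills its source and is injective on its target. Thus $\sK^2_n(X)_x$ is a quotient of $M_n/F^eM_n$, which has length at most $ec$ by \eqref{eq:c}.
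\end{proof}

\section{Du Bois property}

\subsection{Proof of Theorem \ref{thm:A}}
We begin with points of codimension two. Their residue fields may be imperfect, so we must allow inseparable extensions to appear in the constants of the exceptional fiber.

\begin{prop}\label{prop:codim2}
Let $X$ be a seminormal variety with $\dim X\leq3$, and let $y\in X$ be a point with $\dim\sO_{X,y}=2$. If $F$ is injective on $H^2_y(\sO_X)$, then $X$ is Du Bois at $y$.
\end{prop}
\begin{proof}
We replace $X$ by the spectrum of $R=\sO_{X,y}$ and set $U=X\setminus\{y\}$. By (E3) and Lemma \ref{lem:basic} (1), $U$ is Du Bois, and we only need to show that $\sK^1(X)_y=0$.

Choose a reduced curve $Z\subset X$ and a resolution $\pi\colon Y\to X$ which is an isomorphism outside $Z$. We may assume that $G=\pi^{-1}(y)_{\mathrm{red}}$ is a divisor and that $\pi^{-1}(Z)_{\mathrm{red}}=G+D$ has simple normal crossings. Then $D$ is regular, and it is finite and surjective over the normalization $\widetilde Z$ of $Z$. Let $A_Z\subset A_D$ be the coordinate rings of $\widetilde Z$ and $D$, and let $\n_Z$ and $\n_D$ be their Jacobson radicals. For $j\geq0$, set
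\[
C_j\coloneqq\Cone\bigl(R\Gamma(Y,\sO_Y(-jG))\oplus\n_Z^j\to\n_D^j\bigr)[-1],
\]
where the map is the difference of the pullbacks to $D$. These complexes have cohomology only in degrees $0$ and $1$, and they restrict to $\uO_U=\sO_U$ on $U$. We write $C_i/C_j$ for the cone of $C_j\to C_i$. Applying (E1) to $\pi$ and to $\widetilde Z\to Z$ gives an exact triangle $C_1\to\uO_{X,y}\to k(y)\xrightarrow{+1}$. Hence $\sK^1(X)_y=H^1(C_1)$.

\medskip\noindent\textit{Step 1.} We show that the connecting map
\[
\delta\colon L\coloneqq H^0(C_0/C_1)\to H^1(C_1)
\]
is surjective. We have $H^1_G(Y,\sO_Y)=0$ by \cite[Theorem 2.4]{Lip78}. Moreover, $H^0_y(A_D)=0$, and $H^1_y(A_Z)\to H^1_y(A_D)$ is injective by faithful flatness. Thus $H^1_y(C_0)=0$, and $H^1(C_0)$ injects into $H^1(U,\sO_U)=H^2_y(R)$. On the other hand, the restriction map $\sK^1(X)_y\to H^2_y(R)$ is zero by Lemma \ref{lem:basic} (2) and the assumption on $F$. So $H^1(C_1)\to H^1(C_0)$ is zero, as required.

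\medskip\noindent\textit{Step 2.} We show that $H^1(C_1/C_j)=0$ for all $j\geq1$ by induction on $j$. Suppose that this holds for $j$. The group $A\coloneqq H^0(C_0/C_j)$ is the Artinian ring of pairs in $H^0(\sO_{jG})\times A_Z/\n_Z^j$ which agree in $A_D/\n_D^j$. Likewise, $L$ is a reduced finite $k(y)$-algebra, so $L=\prod L_i$ for some fields $L_i$. By the induction hypothesis, $A\to L$ is surjective, and its kernel is nilpotent. Hence $A=\prod A_i$, where $A_i$ is local with residue field $L_i$.

The ring $A$ acts by multiplication on $C_1/C_{j+1}$. So $N\coloneqq H^1(C_1/C_{j+1})$ is a product of $A_i$-modules $N_i$. Since $H^2(C_{j+1})=0$, Step 1 shows that the $R$-linear connecting map $L\to N$ is surjective. The idempotents of $L$ are locally constant functions, so they lift to $H^0(C_0/C_{j+1})$. It follows that $L\to N$ is a product of surjections $L_i\to N_i$, each of which kills $1$. Therefore
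\[
\operatorname{length}_RN_i<[L_i:k(y)].
\]
But the length over $R$ of an $A_i$-module is divisible by $[L_i:k(y)]$. Thus $N=0$.

\medskip
Finally, $H^1(C_1)$ has finite length, so it equals $\varprojlim_jH^1(C_1/C_j)=0$ by the theorem on formal functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The variety $X$ is seminormal. By (E3), Lemma \ref{lem:basic} (1), and Proposition \ref{prop:codim2}, it is Du Bois at all points of codimension at most two. We may thus assume that $\dim X=3$. Then $\sK^1(X)$ and $\sK^2(X)$ have finite length, and we must show that they vanish at every closed point $x$.

Consider the exact sequence
\[
H^1_x(\sO_X)\to H^1_x(\uO_X)\to\sK^1(X)_x\to H^2_x(\sO_X).
\]
The first term has finite length since $X$ is reduced and equidimensional. Hence so does the second. By \eqref{eq:BQ} and Lemma \ref{lem:values}, $F$ is injective on the second term, and so it is bijective there. It is also injective on the last term, and it is nilpotent on $\sK^1(X)_x$. Therefore both maps adjacent to $\sK^1(X)_x$ are zero, and $\sK^1(X)=0$.

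Since $\sK^3_n(X)=0$ for all $n$, the sequence \eqref{eq:V} now gives exact sequences
\[
0\to\sK^2_{n-1}(X)\to\sK^2_n(X)\to\sK^2(X)\to0.
\]
Thus $\ell(\sK^2_n(X)_x)=n\cdot\ell(\sK^2(X)_x)$. It remains to bound the left-hand side independently of $n$.

Let $\iota\colon X^\circ\hookrightarrow X$ be the Cohen--Macaulay locus, and let $\nu\colon X'=\Spec_X\iota_*\sO_{X^\circ}\to X$. The variety $X'$ is seminormal and satisfies $(S_2)$. The morphism $\nu$ is finite, and it is an isomorphism outside a subset of dimension at most one. By (E1) and Lemma \ref{lem:basic} (1), we have $\sK^2_n(X)\cong\nu_*\sK^2_n(X')$. Moreover,
\[
H^m_y(\sO_X)\cong\bigoplus_{\nu(y')=y}H^m_{y'}(\sO_{X'})\quad\text{for }m=\dim\sO_{X,y},
\]
because $\nu_*\sO_{X'}/\sO_X$ is supported in codimension at least two. So $F$ is injective on the top local cohomology at every point of $X'$. By Proposition \ref{prop:codim2}, $X'$ is Du Bois outside finitely many closed points. Proposition \ref{prop:bound} applied to $X'$ gives the required bound.
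\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
From now on, $k$ is algebraically closed. Let $\theta$ be a non-zero rational form of top degree on an integral variety, and let $v$ be a normalized divisorial valuation. We set
\[
a(v)\coloneqq1+\ord_v\theta.
\]
A wedge product of logarithmic differentials has at most a simple pole along $v$. Hence
\begin{equation}\label{eq:dlog}
\theta=h\dlog h_1\wedge\cdots\wedge\dlog h_d\quad\Longrightarrow\quad a(v)\geq v(h).
\end{equation}

\begin{lem}\label{lem:criterion}
Let $V\to X$ be a birational morphism of integral varieties of dimension $d\geq2$, and let $o\in V$ be a closed point with image $x$. Suppose that a non-zero rational $d$-form $\theta$ satisfies the following conditions:
\begin{enumerate}
\item[\textup{(a)}] $a(v)>0$ for every $v$ which has a center on $V$ other than $o$.
\item[\textup{(b)}] $a(v_0)<0$ for some $v_0$ centered at $o$.
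\end{enumerate}
Then $\sH^{d-1}(\uO_X)_x\neq0$.
\end{lem}
\begin{proof}
We may assume that $X$ is affine. Choose a proper birational morphism $\pi\colon Y\to X$ from a normal variety such that an open subset $Y_V\subset Y$ is proper over $V$ and the center of $v_0$ is a divisor $G_0\subset Y_V$. Let $Y_o\subset Y_V$ be the fiber over $o$, and let $G=\pi^{-1}(x)_{\mathrm{red}}$. By (a), $\theta$ is a section of $\omega_Y$ on $Y_V\setminus Y_o$. Let $\lambda_Y$ be the image of its boundary under
\[
H^1_{Y_o}(Y,\omega_Y)\to H^{1-d}_G(Y,\omega_Y^\bullet).
\]
By Grothendieck duality and local duality, the target is the Matlis dual of $H^{d-1}(Y,\sO_Y)_x$.

At the generic point of $G_0$, the class $\lambda_Y$ is the polar part of $\theta$, which has order at least two by (b). Classes coming from $H^{1-d}(G,\omega_G^\bullet)$ give at most simple poles there, so $\lambda_Y$ is not one of them. Dually, there exists $\alpha\in H^{d-1}(Y,\sO_Y)$ with $\alpha|_G=0$ and $\lambda_Y(\alpha)\neq0$.

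Let $g\colon Y'\to Y$ be a proper birational morphism from a normal variety. By (a), $\lambda_{Y'}$ is defined as well. The trace map sends $\theta$ to $\theta$, and so it sends $\lambda_{Y'}$ to $\lambda_Y$. Hence $\lambda_{Y'}(g^*\alpha)=\lambda_Y(\alpha)$, and $g^*\alpha\neq0$.

The limit of the \'etale topoi of all such $Y'$ is a coherent topos whose local rings are strictly henselian valuation rings. Every $\eh$-covering splits over such a ring \cite[Theorem 2.6]{GK15}, so this limit maps to $Y_{\eh}$ as a ringed topos. Thus the map
\[
H^{d-1}(Y,\sO_Y)\to\varinjlim_{Y'}H^{d-1}(Y',\sO_{Y'})
\]
factors through $H^{d-1}(Y,\uO_Y)$. It follows that $\alpha$ has non-zero image in $H^{d-1}(Y,\uO_Y)$. This remains true over every neighborhood of $x$.

Finally, take a proper closed subset $Z\ni x$ outside which $\pi$ is an isomorphism, and let $E=\pi^{-1}(Z)_{\mathrm{red}}$. The ideal of $G$ in $E$ is supported on the components of $E$ not contained in $G$. Their fibers over $x$ have dimension at most $d-2$. So $H^{d-1}(E,\sO_E)_x\to H^{d-1}(G,\sO_G)$ is injective, and $\alpha|_E=0$ after shrinking $X$. By (E1), the image of $\alpha$ in $H^{d-1}(Y,\uO_Y)$ comes from $H^{d-1}(X,\uO_X)$. This proves the lemma.
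\end{proof}

\begin{lem}\label{lem:numbers}
Set $r=d_p-2$. There are integers $a_1,\ldots,a_r\geq2$ prime to $p$ such that $t\coloneqq1-\sum_i1/a_i$ satisfies
\begin{equation}\label{eq:t}
\frac{2p+2}{2p+3}<pt<1.
\end{equation}
\end{lem}
\begin{proof}
We take $(a_1,a_2)=(3,5)$ if $p=2$ and $(a_1,a_2)=(2,5)$ if $p=3$. Let $p\geq5$, and set $\rho_0=1-\frac{2p+2}{p(2p+3)}$. Inductively, let $a_i$ be the least integer prime to $p$ exceeding $1/\rho_{i-1}$, and let $\rho_i=\rho_{i-1}-1/a_i>0$. Since $a_i\leq1/\rho_{i-1}+2$, we have $\rho_i\leq2\rho_{i-1}^2/(1+2\rho_{i-1})$. As $a_1=2$, we get $\rho_1<1/2$, $\rho_2<1/4$, and $2\rho_r\leq2^{-2^{r-2}}\leq p^{-4}$. Hence $0<\rho_r<\frac1{p(2p+3)}$, which is equivalent to \eqref{eq:t}.
\end{proof}

\begin{constr}
We fix the $a_i$ chosen in the proof of Lemma \ref{lem:numbers}. Consider the normal toric rings
\[
A_0\coloneqq k\bigl[x^iy^jw^l\bigm| |j|\leq l,\ 0\leq pi+j\leq pl\bigr]\quad\text{and}\quad A\coloneqq A_0[z_1,\ldots,z_r].
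\]
Let $\m\subset A$ be the monomial maximal ideal. The canonical module of $A_0$ is the ideal $I_0$ spanned by the monomials for which all the inequalities are strict. That of $A$ is $I=z_1\cdots z_rI_0A$. Every monomial in $I_0$ has $l\geq2$, and $xw^2\in I_0$.

Let $\psi$ be a general linear combination of the minimal monomial generators of $I_0$. We set
\[
\varphi\coloneqq x^{-1}y^{-p}w^p(x-1)^p(y^p-x)^2\quad\text{and}\quad
f\coloneqq\varphi+\sum_{i=1}^rz_i^{a_i}+\psi z_1\cdots z_r.
\]
The monomials of $\varphi$ have $l=p$, $|j|\leq p$, and $pi+j\in\{0,p^2\}$. So $\varphi\in A_0$ and $f\in\m$. We let $X$ be a sufficiently small affine neighborhood of $\m$ in $\Spec A/(f)$.
\end{constr}

The proof of $F$-injectivity below uses the convexity argument for the generic invertibility of Hasse--Witt matrices (cf.~\cite{AS16}).

\begin{prop}\label{prop:Finj}
The scheme $X$ is a normal Cohen--Macaulay $F$-injective variety of dimension $r+2$.
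\end{prop}
\begin{proof}
Since $A$ is Cohen--Macaulay, so is $X$. We grade $A$ by $\deg x=\deg y=0$, $\deg w=1/p$, and $\deg z_i=1/a_i$. Every term of $\psi z_1\cdots z_r$ has degree at least $2/p+1-t>1$. So the lowest-degree parts of $f$, $\partial f/\partial z_1$, and $\partial f/\partial z_2$ are $\varphi+\sum z_i^{a_i}$, $a_1z_1^{a_1-1}$, and $a_2z_2^{a_2-1}$. They generate an ideal of height three. Thus $X\to\Spec A_0$ is smooth outside a subset of codimension at least two. As $A_0$ is normal, $X$ is normal by Serre's criterion.

We write $\chi^u$ for the monomial with exponent $u\in\Z^{r+3}$. The Cartier operator $\Phi\colon I\to I$ sends $c\chi^u$ to $c^{1/p}\chi^{u/p}$ if $u\in p\Z^{r+3}$, and to zero otherwise. The Cartier operator on $\omega_{A/(f)}=I/fI$ is induced by $g\mapsto\Phi(f^{p-1}g)$. By local duality, $X$ is $F$-injective if this operator is surjective at $\m$.

Let $\{\chi^u\}_{u\in\Lambda}$ be the minimal monomial generators of $I$. For $u,u'\in\Lambda$, let $H_{u,u'}$ be the coefficient of $\chi^{pu-u'}$ in $f^{p-1}$. Then
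\[
\Phi(f^{p-1}\chi^{u'})\equiv\sum_{u\in\Lambda}H_{u,u'}^{1/p}\chi^u\pmod{\m I}.
\]
By Nakayama's lemma, it suffices to show that $\det H\neq0$.

Write $\psi z_1\cdots z_r=\sum_{u\in\Lambda}c_u\chi^u$, and regard the $c_u$ as variables. The homogeneous part of $\det H$ of degree $(p-1)|\Lambda|$ is $\det H'$, where $H'$ is defined in the same way from $\sum c_u\chi^u$ instead of $f$. Give $c_u$ the weight $\|u\|^2$, where $\|\cdot\|$ is the Euclidean norm. A monomial $c_{u_1}\cdots c_{u_{p-1}}$ of $H'_{u,u'}$ satisfies $pu=u'+\sum u_i$. By strict convexity, its weight is at least $p\|u\|^2-\|u'\|^2$, with equality only if $u'$ and all the $u_i$ are equal to $u$. Hence the part of $\det H'$ of least weight is $\prod_uc_u^{p-1}$. So $\det H\neq0$ for general $\psi$.
\end{proof}

We now define the model to which Lemma \ref{lem:criterion} will be applied. Set
\[
\xi=x-1,\qquad\eta=y-1,\qquad\gamma=y^p-x=\eta^p-\xi.
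\]
Let $o$ be the point $\xi=\eta=w=z_1=\cdots=z_r=0$ of $\Spec k[x^{\pm1},y^{\pm1},w,z_1,\ldots,z_r]$, and let $V$ be a small neighborhood of $o$ in the hypersurface $f=0$. The natural map $V\to X$ is an open immersion on the dense open subset $w\neq0$. So $V$ is integral and birational to $X$. Since $\psi$ is general, we have
\begin{equation}\label{eq:local}
f=\varepsilon_0w^p\xi^p\gamma^2+\sum_iz_i^{a_i}+\varepsilon w^2z_1\cdots z_r
\end{equation}
near $o$, where $\varepsilon_0=x^{-1}y^{-p}$ and $\varepsilon=\psi/w^2$ are units. If $p$ is odd, we shrink $V$ so that $2\varepsilon+w\,\partial\varepsilon/\partial w$ is also a unit. Let
\[
\theta\coloneqq\frac{\beta\wedge dz_2\wedge\cdots\wedge dz_r}{\partial f/\partial z_1},\quad\text{where }\beta=dw\wedge d\xi\wedge d\eta,
\]
be the Poincar\'e residue generating $\omega_V$.

\begin{prop}\label{prop:theta}
The form $\theta$ satisfies conditions \textup{(a)} and \textup{(b)} of Lemma \ref{lem:criterion}.
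\end{prop}
\begin{proof}
We first prove (a). Let $v$ have a center on $V$ other than $o$. Put $m_0=\psi z_1\cdots z_r$ and $m_i=z_i^{a_i}$ for $1\leq i\leq r$, and set
\[
\mu\coloneqq\min_{0\leq i\leq r}v(m_i)\quad\text{and}\quad b\coloneqq v(w)+\max\{v(\xi),v(\gamma)\}.
\]
Since $f=0$ on $V$, we have
\begin{equation}\label{eq:mu}
\mu\leq v(\varphi)=pv(w)+pv(\xi)+2v(\gamma).
\end{equation}
We claim that
\begin{equation}\label{eq:estimate}
a(v)\geq b+\sum_iv(z_i)-\mu.
\end{equation}
We use \eqref{eq:dlog} together with the identities
\[
d\xi\wedge d\eta=\xi\eta\dlog\xi\wedge\dlog\eta=-\gamma\eta\dlog\gamma\wedge\dlog\eta.
\]
Let $g_i\coloneqq z_i\,\partial f/\partial z_i=a_im_i+m_0$. If $v(g_i)>\mu$ for all $i$, then $v(m_0)=\cdots=v(m_r)=\mu$. We distinguish three cases.
\begin{enumerate}
\item[(i)] Suppose that $v(g_i)=\mu$ for some $i$. Then \eqref{eq:estimate} follows from
\[
\theta=\pm\frac{z_1\cdots z_r}{g_i}\,\beta\wedge\bigwedge_{j\neq i}\dlog z_j.
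\]
\item[(ii)] Suppose that (i) fails and $p$ is odd. Since $\partial\varphi/\partial w=0$, the function $w\,\partial f/\partial w$ is a unit multiple of $m_0$, and so it has value $\mu$. Then \eqref{eq:estimate} follows from
\[
\theta=\pm\frac{wz_1\cdots z_r}{w\,\partial f/\partial w}\,d\xi\wedge d\eta\wedge\bigwedge_j\dlog z_j.
\]
\item[(iii)] Suppose that (i) fails and $p=2$, so that $(a_1,a_2)=(3,5)$. Set $\zeta=g_1/m_0=1+z_1^2/(\psi z_2)$. Then $\beta\wedge d\zeta=(m_1/m_0)\,\beta\wedge\dlog z_2$, and \eqref{eq:estimate} follows from
\begin{equation}\label{eq:two}
\theta=\frac{z_1z_2}{m_1}\,\beta\wedge\dlog\zeta.
\end{equation}
\end{enumerate}

Assume that $\mu>0$, so that $v(z_i)\geq\mu/a_i>0$ for all $i$. If $v(w)=0$, then $\mu\leq v(m_0)=\sum v(z_i)$, and $b>0$ by \eqref{eq:mu}. Hence $a(v)>0$ by \eqref{eq:estimate}. If $v(w)>0$, then $v(\xi)=0$ or $v(\gamma)=0$, because the center is not $o$. So \eqref{eq:mu} gives $\mu\leq pb$. By \eqref{eq:estimate} and \eqref{eq:t}, we obtain
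\[
a(v)\geq b-t\mu\geq(1-pt)b>0.
\]

Assume that $\mu=0$. In cases (i) and (ii), a partial derivative of $f$ is a unit at the center of $v$. So $V$ is smooth there, and $a(v)>0$. In case (iii), we have $m_0=m_1=m_2=\varphi\neq0$ in the residue field of $v$. The identity $m_0^{15}=\psi^{15}m_1^5m_2^3$ then gives $v(\varphi^7-\psi^{15})>0$. The function $\varphi^7-\psi^{15}\in k[x^{\pm1},y^{\pm1},w]$ is non-zero, as we see by setting $\xi=0$. Hence the center of $v$ on $\Spec k[x^{\pm1},y^{\pm1},w]$ is not the generic point. Choose \'etale coordinates $s_1,s_2,s_3$ at this center with $v(s_1)>0$. Then $\beta$ is a unit multiple of $s_1s_2s_3\dlog s_1\wedge\dlog s_2\wedge\dlog s_3$, and \eqref{eq:two} gives $a(v)>0$. This proves (a).

Next, we prove (b). We assign the positive weights
\[
\wt(z_i)=\frac1{a_i},\qquad\wt(w)=\frac t2,\qquad\wt(\xi)=p\wt(\eta)=\frac{2-pt}{2(p+2)}.
\]
Each summand of \eqref{eq:local} has weighted order one at $o$. The sum of the weights is
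\[
\sigma=1-\frac t2+\frac{(p+1)(2-pt)}{2p(p+2)},
\]
and the first inequality in \eqref{eq:t} says exactly that $\sigma<1$.

Multiply the weights by the integer $N$ which makes them coprime integers, and take the weighted blow-up of the ambient space at $o$. We work in the toric chart $\mathbb A^1\times\mathbb G_m^{r+2}$ in which the exceptional divisor is $\tau=0$. There, $f=\tau^N\widetilde f$, and the ambient volume form vanishes to order $N\sigma-1$ along $\tau=0$. The weighted initial form of $f$ is not a monomial, so the strict transform $\widetilde V=\{\widetilde f=0\}$ meets $\tau=0$ in this chart. We have
\[
\theta=\tau^{N\sigma-N-1}\widetilde\theta
\]
for a generator $\widetilde\theta$ of $\omega_{\widetilde V}$. Let $v_0$ correspond to a component of $\tau=0$ on the normalization of $\widetilde V$. The divisor of $\widetilde\theta$ on the normalization is minus the conductor, so $\ord_{v_0}\widetilde\theta\leq0$. Since $N\sigma-N-1\leq-2$, we conclude that $a(v_0)<0$.
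\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:Finj}, $X$ is a normal Cohen--Macaulay $F$-injective affine variety of dimension $d_p$. By Proposition \ref{prop:theta} and Lemma \ref{lem:criterion}, we have $H^{d_p-1}(X,\uO_X)\neq0$ after shrinking $X$. The affine variety $X'=X\times\mathbb A^{d-d_p}$ is again normal, Cohen--Macaulay, and $F$-injective. Since $X$ is a retract of $X'$, we have $H^{d_p-1}(X',\uO_{X'})\neq0$. Thus $X'$ is not Du Bois.
\end{proof}

\begin{thebibliography}{vdGK00}

\bibitem[AS16]{AS16} A.~Adolphson and S.~Sperber, \emph{$A$-hypergeometric series and the Hasse--Witt matrix of a hypersurface}, Finite Fields Appl. \textbf{41} (2016).

\bibitem[BBE07]{BBE07} P.~Berthelot, S.~Bloch, and H.~Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. \textbf{143} (2007).

\bibitem[BKR25]{BKR25} J.~Baudin, T.~Kawakami, and L.~R\"osler, \emph{On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type}, arXiv:2506.21381.

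\bibitem[BST17]{BST17} B.~Bhatt, K.~Schwede, and S.~Takagi, \emph{The weak ordinarity conjecture and $F$-singularities}, Adv. Stud. Pure Math. \textbf{74} (2017).

\bibitem[CP08]{CP08} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I}, J. Algebra \textbf{320} (2008).

\bibitem[CP09]{CP09} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic II}, J. Algebra \textbf{321} (2009).

\bibitem[CT19]{CT19} P.~Cascini and H.~Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. \textbf{141} (2019).

\bibitem[Gei06]{Gei06} T.~Geisser, \emph{Arithmetic cohomology over finite fields and special values of $\zeta$-functions}, Duke Math. J. \textbf{133} (2006).

\bibitem[GK15]{GK15} O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra \textbf{219} (2015).

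\bibitem[HK18]{HK18} A.~Huber and S.~Kelly, \emph{Differential forms in positive characteristic II: cdh-descent via functorial Riemann--Zariski spaces}, Algebra Number Theory \textbf{12} (2018).

\bibitem[HKK17]{HKK17} A.~Huber, S.~Kebekus, and S.~Kelly, \emph{Differential forms in positive characteristic avoiding resolution of singularities}, Bull. Soc. Math. France \textbf{145} (2017).

\bibitem[Hub16]{Hub16} A.~Huber, \emph{Differential forms in algebraic geometry---a new perspective in the singular case}, Port. Math. \textbf{73} (2016).

\bibitem[Ill79]{Ill79} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979).

\bibitem[Kaw22]{Kaw22} T.~Kawakami, \emph{Extendability of differential forms via Cartier operators}, arXiv preprint (2022).

\bibitem[Kaw26]{Kaw26} T.~Kawakami, \emph{Local vanishing for $F$-pure threefolds}, arXiv:2604.14760.

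\bibitem[KK10]{KK10} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[KW24]{KW24} T.~Kawakami and J.~Witaszek, \emph{Higher $F$-injective singularities}, arXiv:2412.08887.

\bibitem[Lip78]{Lip78} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978).

\bibitem[Sch09]{Sch09} K.~Schwede, \emph{$F$-injective singularities are Du Bois}, Amer. J. Math. \textbf{131} (2009).

\bibitem[Ser58]{Ser58} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.

\bibitem[vdGK00]{vdGK00} G.~van der Geer and T.~Katsura, \emph{On a stratification of the moduli of K3 surfaces}, J. Eur. Math. Soc. \textbf{2} (2000).

\end{thebibliography}

\end{document}
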